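\documentclass[11pt, a4paper, leqno]{amsart}
\usepackage{amssymb}
\title{Semi-algebraic sets over $k((t))$, classified up to semi-algebraic bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
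\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tube}[1]{\mathopen]#1\mathclose[}

\begin{document}
\begin{abstract}
Let $k$ be algebraically closed of characteristic zero. We classify the infinite semi-algebraic sets over $k((t))$ up to semi-algebraic bijection by their dimension, a refined motivic Serre invariant and a density invariant. This also gives a counterpart over $k((t))$ of Serre's classification of compact $p$-adic manifolds.
\end{abstract}
\maketitle

Up to semi-algebraic bijection, a real semi-algebraic set is determined by its dimension and its Euler characteristic \cite{vdD}. Over the $p$-adic numbers, R.~Cluckers \cite{C1} found a still simpler answer:
\begin{quote}\textit{The dimension is a complete invariant of infinite $p$-adic semi-algebraic sets.}\end{quote}
In both cases it suffices to know the dimension and the class in the Grothendieck ring. An older result of J.-P.~Serre \cite{S} classifies the nonempty compact $p$-adic manifolds of a given positive dimension. Each is a disjoint union of balls, and the invariant is the number of balls modulo $q-1$, where $q$ is the size of the residue field. F.~Loeser and J.~Sebag \cite{LS} defined a motivic version of this invariant over $k((t))$, with values in $K_0(\mathrm{Var}_k)/(\LL-1)$; see also \cite{N}.

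We solve both classification problems over $K=k((t))$, for $k$ algebraically closed of characteristic zero. Let $\cS_d$ be the semigroup of nonempty $k$-varieties of dimension at most $d$, modulo cutting and pasting and the relation $[Z\times\A^1]=[Z]$, and let $\cQ_d$ be the associated $\Q$-vector space. To a semi-algebraic set $X$ of dimension $d\geq1$ we attach a refined Serre invariant $s(X)\in\cS_d$ and a density invariant $\eps(X)\in\cQ_{d-1}$. We prove that $(s,\eps)$ is a bijection from the isomorphism classes of $d$-dimensional sets onto $\cS_d\times\cQ_{d-1}$ (Theorem~\ref{main}). For the rational points of smooth proper varieties, $s$ alone is a complete invariant, and the bijections can be taken analytic (Corollary~\ref{serre}). Neither the invariant of \cite{LS} nor the class in the Grothendieck ring would suffice (Remark~\ref{K3}).

The closest earlier results are due to E.~Hrushovski and D.~Kazhdan \cite{HK} and, in a setting which includes $K$, to M.~Stout and F.~Vermeulen \cite{SV}. They present the Grothendieck semiring of definable sets as a quotient of a semiring of definable sets in the leading term sort, and computations of Grothendieck rings are announced in \cite{SV}. This presentation does not say when two sets have the same class, and to our knowledge no complete invariants were known over $K$.

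We follow the plan of \cite{C1}: cut a set into Cartesian products of standard pieces, and absorb the pieces with the explicit isomorphisms of R.~Cluckers and D.~Haskell \cite{CH}. In the $p$-adic case everything can be absorbed, because a power map is injective on a semi-algebraic subgroup of finite index. This fails over $K$, and the hardest step is to prove that what cannot be absorbed is invariant. We also borrow a cancellation argument from J.~Cuntz \cite{Cu}, the use of weak factorization for Serre invariants from \cite{Y}, and the bound on the dimension of varieties from \cite{NO}. Densities of periodic sets occur in a similar way in the local densities of \cite{F}.

Let $R=k[[t]]$ and let $v$ be the $t$-adic valuation. Varieties are reduced and separated, and may be reducible. The nonzero $n$-th powers in $K$ form the set $P_n=\{x\in K^\times\mid v(x)\in n\Z\}$, and we put $E_n=R\cap P_n$. The \emph{semi-algebraic} sets are the Boolean combinations of sets $\{x\in K^m\mid f(x)\in P_n\}$, with $f$ a polynomial over $K$. They include the sets given by $f=0$ or by $v(f)\leq v(g)$; for $f\neq0$ the latter condition means $f^2+tg^2\in P_2$. By a classical quantifier elimination theorem (\cite{De}, see also \cite{CVY}), they are exactly the sets definable with parameters in the field $K$. No angular component map is included. Through affine charts we also speak of semi-algebraic subsets of $V(K)$, for a $K$-variety $V$. An \emph{isomorphism} is a bijection with semi-algebraic graph. The \emph{dimension} of a set is that of its Zariski closure, and it is invariant under isomorphisms \cite{vdD2}.

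We begin with two elementary tools. In a commutative monoid we write $x\leq y$ if $y=x+z$ for some $z$.

\begin{lemma}[cf.~\cite{Cu}]\label{cuntz}
Let $u$ be an element of a commutative monoid with $2u\leq u$, and call $x$ \emph{small} if $x\leq u$. Sums of small elements are small, and $G=\{x\mid u\leq x\leq u\}$ is a group. Its neutral element $e$ satisfies $x+e=x$ for all $x\geq u$.
\end{lemma}
\begin{proof}
The first assertion is clear. Write $u=2u+c$ and put $e=u+c$. Then $u+e=u$, so $e\in G$, and $x+e=x$ for $x\geq u$. If $x\in G$, then $x+u\leq 2u\leq e$. Hence $e=x+(u+y)$ for some $y$, and $u+y\in G$ is an inverse of $x$.
\end{proof}

\begin{lemma}[cf.~\cite{CH}, \cite{C2}]\label{explicit}
The set $E_n$ is isomorphic to the disjoint union of $m$ copies of $E_{mn}$. The set $E_n^2=E_n\times E_n$ is isomorphic to the disjoint union of two copies of itself.
\end{lemma}
\begin{proof}
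The sets $t^{in}E_{mn}$ with $0\leq i<m$ partition $E_n$. The maps $(x,y)\mapsto(x,xy)$ and $(x,y)\mapsto(t^nxy,y)$ are isomorphisms from $E_n^2$ onto its subsets $\{v(x)\leq v(y)\}$ and $\{v(x)>v(y)\}$.
\end{proof}

\begin{definition}
For $d\geq0$, let $\cS_d$ be the commutative semigroup generated by the isomorphism classes $[Z]$ of nonempty $k$-varieties of dimension at most $d$, with the relations
\begin{align*}
[Z]&=[Z']+[Z\setminus Z'] &&\text{for $Z'\subset Z$ closed, $\emptyset\neq Z'\neq Z$},\\
[Z\times\A^1]&=[Z] &&\text{for $\dim Z<d$}.
\end{align*}
Let $\cQ_d$ be the Grothendieck group of $\cS_d$, tensored with $\Q$. Thus $\cQ_0=\Q$.
\end{definition}

Constructible sets have classes in $\cS_d$. A bijective morphism is a piecewise isomorphism, so it preserves the class. An irreducible variety is \emph{ruled} if it is birational to some $Z\times\A^1$. For $d\geq1$, let $\rho(Z)$ be the formal sum of the birational types of the non-ruled $d$-dimensional components of $Z$. This defines an additive map $\rho$ from $\cS_d$ to a free commutative monoid.

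\begin{lemma}\label{Sd}
Let $d\geq1$.
\begin{itemize}
\item[(i)] The semigroup $\cS_d$ has a neutral element $0$, and $[Z\times\Gm]=0$ if $\dim Z<d$. We put $[\emptyset]=0$.
\item[(ii)] An element $x\in\cS_d$ is invertible if and only if $\rho(x)=0$.
\item[(iii)] If $\Gm$ acts on a variety $Y$ of dimension at most $d$, then $Y$ and its fixed locus have the same class.
\end{itemize}
\end{lemma}
\begin{proof}
Adjoin a formal zero to $\cS_d$ and put $u=[\pt]$. Since $u=[\A^1]\geq2u$, Lemma~\ref{cuntz} applies. Every nonempty variety has class $\geq u$, so $e$ is neutral in $\cS_d$.

An irreducible variety of dimension less than $d$ is birational to a subvariety of $\A^d$, and $[\A^d]=u$. By Noetherian induction, all varieties $Z$ of dimension less than $d$ have small class. The same then holds for $Z\times\A^1$, and hence for every variety with $\rho=0$. So these classes are invertible, and the converse in (ii) is clear. Cancelling in $[Z]=[Z\times\A^1]=[Z]+[Z\times\Gm]$ gives (i).

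For (iii), a nonempty variety on which $\Gm$ acts without fixed points has a nonempty invariant open subset isomorphic to some $Z\times\Gm$, by Rosenlicht's theorem on generic quotients and Hilbert's Theorem~90. By Noetherian induction its class is $0$.
\end{proof}

Let $\cY$ be a separated $R$-scheme of finite type, with special fibre $\cY_k$. We write $\bar x$ for the reduction of $x\in\cY(R)$. The \emph{tube} over a constructible set $C\subset\cY_k$ is the semi-algebraic set $\tube{C}=\{x\in\cY(R)\mid\bar x\in C\}$. If $Z$ is a $k$-variety, then $Z(R)$ is the tube over $Z$ in $Z\times_k R$.

\begin{lemma}\label{tubes}
Let $\cY$ be smooth over $R$ of pure relative dimension $j$, and let $Z\subset\cY_k$ be a smooth locally closed subvariety of pure dimension $i$. There is an isomorphism
\[
\tube{Z}\to Z(R)\times R^{j-i}
\]
which commutes with reduction to $Z(k)$ and is $K$-analytic with $K$-analytic inverse. If $Z$ is cut out in $\cY_k$ by regular functions $z_1,\dots,z_{j-i}$ on $\cY$, we can take the $z_r/t$ as the last coordinates.
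\end{lemma}
\begin{proof}
Near a point of $Z$ there are such functions $z=(z_1,\dots,z_{j-i})$, and functions $y=(y_1,\dots,y_i)$ for which $(y,z):\cY\to\A^j_R$ is \'etale. Then $y$ also induces an \'etale map $\bar y:Z\to\A^i_k$. By Hensel's Lemma, the conditions
\[
\bar x=\bar x',\qquad y(x)=\bar y(x'),\qquad z(x)=tw
\]
define a bi-analytic isomorphism $x\mapsto(x',w)$ over this open subset of $Z$. Now cover $Z$ by finitely many such open subsets, and refine the cover to a constructible partition.
\end{proof}

\begin{cor}\label{alpha}
For $d\geq0$ there is an additive map $\alpha_d$ from $\cS_d$ to the isomorphism classes of $d$-dimensional semi-algebraic sets, such that $\alpha_d([Z])$ is the class of $Z(R)\times R^{d-i}$ when $Z$ is smooth of pure dimension $i$.
\end{cor}
\begin{proof}
Partition a variety into smooth pieces of pure dimension and add up the given classes. By Lemma~\ref{tubes}, refining the partition does not change the sum. The relation $[Z\times\A^1]=[Z]$ is respected because $(Z\times\A^1)(R)=Z(R)\times R$.
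\end{proof}

Resolution of singularities will take the place of cell decomposition. Let $U$ be a smooth quasi-projective $K$-variety of pure dimension $j$. A \emph{partial model} of $U$ is a regular scheme $\cX$, flat and quasi-projective over $R$, which contains $U$ as the complement of a strict normal crossings divisor $D$. It is a \emph{model} if it is projective over $R$. We use the following two theorems.

\begin{theorem}[Resolution \cite{H,T}]\label{res}
Let $\cN$ be a reduced projective $R$-scheme containing $U$ as a dense open subscheme. There are a model $\cX$ of $U$ and a projective morphism $\cX\to\cN$ which is the identity on $U$. Given a smooth closed subvariety $H\subset U$, we may also require that its closure in $\cX$ is regular and has normal crossings with $D$.
\end{theorem}

In particular models exist, and any two are dominated by a third.

\begin{theorem}[Weak factorization; \cite{AT}, Thm.~1.2.1 and \S2.1]\label{wf}
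A projective morphism between partial models of $U$ which is the identity on $U$ is a composite of blow-ups and their inverses. Each intermediate scheme is regular and contains $U$ as the complement of a normal crossings divisor, not necessarily strict. Each centre is regular, lies in this divisor and has normal crossings with it.
\end{theorem}

Call $X\subset U(K)$ \emph{monomial} on $U$ if it is a Boolean combination of conditions $f\in P_n$ and $v(f)\geq0$, with $f$ an invertible regular function on $U$. Given finitely many semi-algebraic subsets of a variety, we can partition the variety into pieces $U$ as above on which all of them are monomial. Indeed, it suffices that each function in their description is zero or invertible on each piece, and then only conditions $f\in P_n$ are needed.

Let $\cX$ be a partial model. The components of $D$ which do not lie in $\cX_k$ are called \emph{horizontal}. Let $\cX^\circ\subset\cX_k$ be the locus where $\cX$ is smooth over $R$. As $\cX$ is regular, every section reduces into $\cX^\circ$. The points of $\cX^\circ$ on exactly $l$ horizontal components form a smooth variety $\cX_l$ of pure dimension $j-l$.

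Let $y\in\cX_l(k)$, and let $z_1,\dots,z_l$ be local equations of these components. A point $x\in U(K)$ which extends to a section with reduction $y$ has a \emph{contact vector}
\[
(v(z_1(x)),\dots,v(z_l(x)))\in\N_{>0}^l,
\]
and all vectors occur, by Hensel's Lemma. Near $y$, an invertible function on $U$ is a unit times a Laurent monomial in $t,z_1,\dots,z_l$. So if $X$ is monomial, there is a set $\Lambda_y\subset\N_{>0}^l$ such that $x\in X$ if and only if the contact vector of $x$ lies in $\Lambda_y$. This set is defined by linear inequalities and congruences, and it is constant along each component of $\cX_l$. For $l=0$ it is a point or empty.

\begin{proposition}[Rectilinearization]\label{rect}
Every semi-algebraic set has a finite partition into parts isomorphic to sets
\begin{equation}\label{piece}
Z(R)\times R^m\times E_n^l,
\end{equation}
with $Z$ a smooth irreducible $k$-variety, $m,l\geq0$ and $n\geq1$.
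\end{proposition}
\begin{proof}
We may assume that the set $X$ is monomial on $U$, defined by conditions $f\in P_n$ only. Choose a model $\cX$, so that every point of $U(K)$ extends to a section. For a suitable $n$, each $\Lambda_y$ is a finite disjoint union of translates of $n\N^l$.

Partition each $\cX_l$ into smooth irreducible subvarieties $Z$, each contained in an open subset of $\cX$ which is smooth over $R$ and on which $D$ has an equation $tz_1\cdots z_l=0$. Let $Y$ be the part of $\cX_l$ in this open subset. Apply Lemma~\ref{tubes} first to $Y\subset\cX_k$ and then to $Z\subset Y$. We obtain $\tube{Z}\cong Z(R)\times R^m\times R^l$, with last coordinates $z_r/t$. The set $X\cap\tube{Z}$ is given by $(v(z_1),\dots,v(z_l))\in\Lambda_y$, so it is a disjoint union of copies of (\ref{piece}).
\end{proof}

The set (\ref{piece}) has dimension $\dim Z+m+l$ and contains a ball of that dimension. Hence every set of dimension $d$ contains a copy of $R^d$.

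We turn to the invariants. Fix $d\geq1$. They are defined for all sets of dimension at most $d$, and they depend on $d$.

\begin{definition}\label{inv}
Let $X$ be monomial on $U$, with $\dim U=j\leq d$, and let $\cX$ be a partial model. Put $S=\{y\in\cX_0\mid\Lambda_y\neq\emptyset\}$. For a component $C$ of $\cX_1$, let $\delta(C)\in\Q$ be the natural density of the eventually periodic set $\Lambda_y\subset\N_{>0}$, where $y\in C(k)$. We define
\begin{align*}
s(X)&=[S]\in\cS_d,\\
\theta(X)&=\sum_C\delta(C)[C]\in\cQ_{d-1},\\
\eps(X)&=\theta(X)-(d-j)[S]\in\cQ_{d-1},
\end{align*}
where the last term is omitted if $j=d$.
\end{definition}

\begin{lemma}\label{indep}
If there is a projective morphism $\cX'\to\cX$ of partial models which is the identity on $U$, then $\cX'$ and $\cX$ give the same $s(X)$ and $\eps(X)$. In particular, all models give the same values.
\end{lemma}
\begin{proof}
We treat $s$ and $\theta$. For $j<d$, the argument for $s$ also applies to the class of $S$ in $\cQ_{d-1}$.

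To use Theorem~\ref{wf}, we first extend the definitions to boundaries which are not strict. We replace horizontal components by horizontal branches in the \'etale topology, and define $\cX_l$, $\Lambda_y$ and $S$ as before. For $y\in\cX_l(k)$ with $l\geq1$, the normal space of $\cX_l$ in $\cX^\circ$ at $y$ is a direct sum of $l$ lines, one for each branch. Remove the coordinate hyperplanes from the associated projective space. What remains is the fibre at $y$ of a variety $\cP\to\bigsqcup_{l\geq1}\cX_l$ of dimension $j-1$.

Let $\delta(y)$ be the density of $\{m\mid(m,\dots,m)\in\Lambda_y\}$. It is constant on each component $C$ of $\cX_l$, since this is true of the sum of the orders of an invertible function on $U$ along the branches. Put
\[
\theta(X)=\sum_{l\geq1}\ \sum_{C\subset\cX_l}\delta(C)\,[\cP|_C].
\]
We observe:
\begin{itemize}
\item[($*$)] If the branches along a subvariety $T\subset\cX_l$ fall into two nonempty families, each stable under monodromy, then $T$ contributes $0$ to $\theta$.
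\end{itemize}
Indeed, scaling the lines of one family is an action of $\Gm$ on $\cP|_T$ without fixed points, and Lemma~\ref{Sd}(iii) applies. By ($*$), the new definition agrees with the old one when $D$ is strict.

It now suffices to treat a blow-up $\cX'\to\cX$ with centre $Z$ as in Theorem~\ref{wf}. Let $F$ be the exceptional divisor. Nothing changes away from $Z$, and $\cX'^\circ$ maps into $\cX^\circ$ because its closed points are reductions of sections. Partition $Z\cap\cX^\circ$ into irreducible affine subvarieties $T$ along which $Z$ has constant codimension $c$ and there are constant numbers $a$ and $b$ of horizontal branches containing, respectively not containing, $Z$. We compare the contribution of $T$ with that of its preimage.

\medskip
\textbf{Case 1:} $Z$ lies in the special fibre near $T$.

\'Etale locally, $Z$ has equations $t,z_1,\dots,z_{c-1}$, where $z_1,\dots,z_a$ define the branches containing $Z$. The part of $\cX'^\circ$ over $T$ is an affine bundle with fibre coordinates $z_r/t$. Since $T$ is affine, this bundle has a section on which the first $a$ coordinates vanish. Let $\Gm$ act by the homotheties centred at this section. The action preserves the strata $\cX'_l$.

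A horizontal branch at a point $y'$ over $y$ is the strict transform of a branch at $y$. If the latter has equation $z$, the former has equation $z$ or $z/t$, so their normal lines are canonically identified. The action therefore lifts to $\cP'$, keeping the normal lines fixed. By Lemma~\ref{Sd}(iii), only the section contributes to $s$ and $\theta$.

Along the section the branches are those along $T$. A contact vector $\nu$ on $\cX'$ corresponds to $\nu+(1,\dots,1,0,\dots,0)$ on $\cX$, with $a$ ones and $b$ zeros. So the contributions to $s$ agree. Those to $\theta$ agree if $a=0$ or $b=0$, and otherwise both vanish by ($*$).

\medskip
\textbf{Case 2:} $Z$ is flat over $R$ near $T$.

Here $a\geq1$, since $Z\subset D$. All points over $T$ lie in $\cX'^\circ$ and on the horizontal divisor $F$. So neither side contributes to $s$. By ($*$), the points of $F$ on a further horizontal branch contribute nothing to $\theta$.

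If $b\geq1$, this covers all points over $T$, and $T$ itself contributes nothing, again by ($*$). If $b=0$, the remaining points form the projectivized normal bundle of $Z$ over $T$ with $a$ hyperplanes removed. This is an affine bundle of rank $c-a$ over $\cP|_T$, so it has the same class. Contact $m$ with $F$ corresponds to the contact vector $(m,\dots,m)$ on $\cX$, so the densities agree as well.
\end{proof}

From now on $s$ and $\eps$ are computed on models. The term $(d-j)[S]$ in Definition~\ref{inv} is what makes the next lemma true.

\begin{lemma}\label{remove}
Let $X$ be monomial on $U$, and let $H\subset U$ be a smooth closed subvariety of pure codimension $c$. Consider $X_1=X\setminus H(K)$ on $U\setminus H$ and $X_2=X\cap H(K)$ on $H$. Then $s(X)=s(X_1)+s(X_2)$ and $\eps(X)=\eps(X_1)+\eps(X_2)$.
\end{lemma}
\begin{proof}
The case $c=0$ is clear, so let $c\geq1$. Choose a model $\cX$ in which the closure $\cH$ of $H$ is regular and has normal crossings with $D$. As $H$ is dense in $\cH$ and does not meet $D$, the scheme $\cH$ is transversal to $D$. It is thus a model of $H$, with $\cH_l=\cH\cap\cX_l$, and $X_2$ has the same sets $\Lambda_y$ as $X$.

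The blow-up $\cX'$ of $\cX$ along $\cH$ is a model of $U\setminus H$. We have $\cX'_0=\cX_0\setminus\cH_0$, so $S=S_1\sqcup S_2$ in the obvious notation. Further, $\cX'_1$ is the disjoint union of $\cX_1\setminus\cH_1$ and a $\PP^{c-1}$-bundle over $\cH_0$. On this bundle the density is $1$ over $S_2$ and $0$ elsewhere. Hence
\[
\theta(X_1)+\theta(X_2)=\theta(X)+c\,[S_2].
\]
Subtracting $(d-j)[S_1]+(d-j+c)[S_2]$ gives the formula for $\eps$.
\end{proof}

Now let $X$ be any semi-algebraic set of dimension at most $d$. Take a subvariety $V$ of dimension at most $d$ with $X\subset V(K)$, and partition it into pieces on which $X$ is monomial. We define $s(X)$ and $\eps(X)$ as the sums over the pieces. Two such partitions have a common refinement whose pieces can be removed one at a time, each being closed in what remains. By Lemma~\ref{remove} the sums agree. Pieces which miss $X$ contribute $0$, so the choice of $V$ does not matter. Using a partition adapted to two disjoint sets, we see that $s$ and $\eps$ are additive.

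The next proposition is the central step. It is here that the roots of unity in $k$ are used.

\begin{proposition}\label{invariance}
Isomorphic sets have the same $s$ and the same $\eps$.
\end{proposition}
\begin{proof}
Passing to the graph, it suffices to treat an isomorphism $X'\to X$ induced by a morphism $p$ of the ambient varieties. We use induction on $j=\dim X$, starting from the empty set.

Let $V'$ and $V$ be the Zariski closures. Since isomorphisms preserve dimension, $p$ is generically finite on each $j$-dimensional component of $V'$. Remove from $V$ a suitable closed subset of dimension less than $j$, and remove its preimage from $V'$. By induction and additivity, we are reduced to the case where $p:U'\to U$ is a finite \'etale morphism of smooth quasi-projective varieties of pure dimension $j$, and $X'$ and $X$ are monomial on $U'$ and $U$.

Let $\cX$ be a model of $U$, and let $\cN$ be its normalization in $U'$. It is finite over $\cX$, and the preimage of $U$ is $U'$.

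\medskip
\textbf{Claim.} \textit{The morphism $\cN\to\cX$ is \'etale at the reduction of every point of $X'$.}
\medskip

Grant the claim. The \'etale locus $\cN^e$ is a partial model of $U'$. Choose a model $\cX'\to\cN$ by Theorem~\ref{res}. All points of $X'$ reduce into the preimage of $\cN^e$, so $s(X')$ and $\eps(X')$ can be computed on this preimage. By Lemma~\ref{indep}, they can be computed on $\cN^e$.

If $w\in\cN^e(k)$ lies over $y\in\cX_l(k)$, then $w\in\cN^e_l$. The sections through $w$ correspond bijectively to those through $y$, with the same contact vectors. Since $p:X'\to X$ is bijective, we get
\begin{equation}\label{disj}
\Lambda_y=\bigsqcup_{w\mapsto y}\Lambda'_w .
\end{equation}
For $l=0$, this says that $S'\to S$ is bijective. For $l=1$, recall that $\Lambda'_w$ is constant on each component $C'$ of $\cN^e_1$. By (\ref{disj}), $C'$ maps injectively to $\cX_1$ whenever this set is nonempty, and the density at $y$ is the sum of the densities at the points over $y$. Hence $\theta(X')=\theta(X)$, and the proposition follows.

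\medskip
\textbf{Proof of the claim.} Let $x\in X'$ have reduction $w$, and let $y\in\cX^\circ$ be the image of $w$. The completed local ring at $y$ is $A=k[[t,z_1,\dots,z_j]]$, with $D$ given by $\Delta=tz_1\cdots z_l$. The completed local ring $B$ at $w$ is a normal domain, by excellence. It is finite over $A$, and \'etale over $A[1/\Delta]$. By Abhyankar's Lemma (\cite{SGA}, XIII, \S5), for some $n$ we have
\[
B\subset A'=A[t^{1/n},z_1^{1/n},\dots,z_l^{1/n}].
\]
Thus $B[1/\Delta]$ is a Galois cover of $A[1/\Delta]$, whose group $I$ is a quotient of $\mu_n^{l+1}$.

An invertible function $f$ on $U'$ is a unit of $A'$ times a Laurent monomial in $t^{1/n}$ and the $z_r^{1/n}$. So $\sigma(f)/f$ is a unit of $A'$, hence of $B$, for each $\sigma\in I$. View $x$ as a local $R$-algebra homomorphism $B\to R$. The points $x\circ\sigma\in U'(K)$ all lie over $p(x)$. They are distinct, because $I$ acts freely where $\Delta\neq0$. They give each such $f$ the same valuation as $x$ does, so they all belong to the monomial set $X'$. As $p$ is injective on $X'$, the group $I$ is trivial and $B=A$.
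\end{proof}

\begin{lemma}\label{values}
Let $Z$ be a smooth $k$-variety of pure dimension $i$. Then
\begin{align*}
(s,\eps)(Z(R)\times R^m)&=([Z],\,-(d-i-m)[Z]) &&\text{if } i+m\leq d,\\
(s,\eps)(Z(R)\times R^m\times E_n)&=(0,\,[Z]/n) &&\text{if } i+m<d,
\end{align*}
where the second entry of the first line is $0$ if $i=d$.
\end{lemma}
\begin{proof}
By Lemma~\ref{tubes} and additivity, we may partition $Z$ and assume that it is closed in a torus. Then $Y=Z(R)\times E_{n_1}\times\dots\times E_{n_l}$ is monomial on $Z_K\times\Gm^l$. For a smooth projective compactification $\bar Z$ with strict normal crossings boundary, $(\bar Z\times(\PP^1)^l)\times_kR$ is a model.

The points of $Y$ reduce into $Z\times\A^l$. We find $S=Z\times\Gm^l$ and $\theta(Y)=\sum_r[Z\times\Gm^{l-1}]/n_r$. So $(s,\eps)(Y)$ equals $([Z],-(d-i)[Z])$ if $l=0$, equals $(0,[Z]/n_1)$ if $l=1$, and vanishes if $l\geq2$. Now expand $R^m$ using $R=\{0\}\sqcup E_1$.
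\end{proof}

\begin{theorem}\label{main}
For each $d\geq1$, the map $X\mapsto(s(X),\eps(X))$ is an additive bijection from the isomorphism classes of semi-algebraic sets of dimension $d$ onto $\cS_d\times\cQ_{d-1}$.
\end{theorem}
\begin{proof}
Consider the monoid of isomorphism classes of sets of dimension at most $d$, under disjoint union. Let $u$ be the class of $R^d$. Then $2u\leq u$, so we have $G$ and $e$ as in Lemma~\ref{cuntz}. The classes $\geq u$ are exactly those of dimension $d$. For a small set $A$ we write $\langle A\rangle=A+e\in G$, which is additive in $A$.

If $x\in\cS_d$ is invertible, then $x\leq[\pt]$, so $\alpha_d(x)\in G$. In particular, the idempotent $\alpha_d(0)$ equals $e$. Moreover, a set (\ref{piece}) of dimension at most $d$ with $\dim Z<d$ is small, since it embeds into $\alpha_d([Z])$.

We can therefore define additive maps $\beta_n:\cS_{d-1}\to G$ by
\[
\beta_n(x)=\langle\alpha_{d-1}(x)\times E_n\rangle .
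\]
They extend to the Grothendieck group, and $\beta_n=m\beta_{mn}$ by Lemma~\ref{explicit}. So there is a group homomorphism $\beta:\cQ_{d-1}\to G$ with $\beta(x/n)=\beta_n(x)$. Put
\[
\Theta(x,q)=\alpha_d(x)+\beta(q)\qquad\text{for }(x,q)\in\cS_d\times\cQ_{d-1}.
\]
By Proposition~\ref{invariance} and Lemma~\ref{values}, $(s,\eps)\circ\Theta$ is the identity. It remains to show that every set $X$ of dimension $d$ lies in the image of $\Theta$.

This image is closed under addition, and $X=X+e$. By Proposition~\ref{rect}, it suffices to show that it contains $B+e$ for each set $B$ of the form (\ref{piece}) with $\dim B\leq d$. If $\dim Z=d$, then $B=\alpha_d([Z])$. So let $i=\dim Z<d$, and write $A_m=Z(R)\times R^m$.

If $l\geq2$, then $B$ is isomorphic to two copies of itself, by Lemma~\ref{explicit}. Hence $\langle B\rangle=e$.

Let $l=1$. For $i+m+2\leq d$, the set $A_{m+1}\times E_n$ is the disjoint union of $A_m\times E_n$ and $n$ copies of $A_m\times E_n^2$. By the previous case, $\langle A_m\times E_n\rangle$ does not depend on $m$. Taking $m=d-1-i$, we see that it equals $\beta([Z]/n)$.

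Finally let $l=0$. For $i+m<d$ we have $A_{m+1}\cong A_m\sqcup(A_m\times E_1)$, so $\langle A_{m+1}\rangle=\langle A_m\rangle+\beta([Z])$. Since $A_{d-i}=\alpha_d([Z])$, we obtain
\[
\langle A_m\rangle=\Theta\bigl([Z],-(d-i-m)[Z]\bigr).\qedhere
\]
\end{proof}

We deduce the classification, together with a criterion for embeddings.

\begin{cor}
Two infinite semi-algebraic sets $X$ and $X'$ are isomorphic if and only if they have the same dimension, the same $s$ and the same $\eps$. If they have the same dimension, then $X$ is isomorphic to a subset of $X'$ if and only if $\rho(s(X))\leq\rho(s(X'))$.
\end{cor}
\begin{proof}
Only the sufficiency of the last condition needs a proof. Birational varieties have isomorphic dense open subsets. So the condition lets us write $s(X)=w+h$ and $s(X')=w+w'+h'$, with $h$ and $h'$ invertible. By Theorem~\ref{main} there is a set $X''$ with invariants $(w'+h'-h,\ \eps(X')-\eps(X))$, and $X\sqcup X''\cong X'$.
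\end{proof}

In low dimension the answer is completely explicit. Let $\cC$ be the set of birational types of curves of positive genus over $k$, and let $\cB$ be that of non-ruled surfaces. We write $\N[\cC]$ for the free commutative monoid on $\cC$, and similarly with $\Z$ and $\Q$.

\begin{cor}\label{low}
The isomorphism classes of sets of dimension $1$ and $2$ form monoids isomorphic, respectively, to
\[
\N[\cC]\times\Z\times\Q\qquad\text{and}\qquad\N[\cB]\times\Z[\cC]\times\Z\times\Q[\cC]\times\Q .
\]
\end{cor}
\begin{proof}
Two elements of $\cS_d$ with the same $\rho$ differ by an invertible element. The Euler characteristic $\chi$ with compact supports is an additive map $\cS_d\to\Z$. The group of invertible elements of $\cS_1$ is generated by $[\pt]$. So $(\rho,\chi)$ is an isomorphism $\cS_1\to\N[\cC]\times\Z$, and $\cQ_1\cong\Q[\cC]\times\Q$.

For a variety $Z$ of dimension at most $1$, let $\nu(Z)\in\Z[\cC]$ be the sum of the types of its components of positive genus. For a smooth projective surface $\bar Z$, put $\nu(\bar Z)=2C$ if it is ruled over a curve of type $C\in\cC$, and $\nu(\bar Z)=0$ otherwise. For $Z\subset\bar Z$ open and dense, put $\nu(Z)=\nu(\bar Z)-\nu(\bar Z\setminus Z)$. This does not depend on $\bar Z$, because two choices are related by blow-ups of points. Since $\nu(Z\times\A^1)=\nu(Z)$ for $\dim Z\leq1$, we obtain an additive map $\nu:\cS_2\to\Z[\cC]$.

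The group of invertible elements of $\cS_2$ is generated by $[\pt]$ and the smooth projective curves of positive genus. The map $(\nu,\chi)$ sends these generators to a basis of $\Z[\cC]\times\Z$. Hence $(\rho,\nu,\chi)$ is an isomorphism $\cS_2\to\N[\cB]\times\Z[\cC]\times\Z$.
\end{proof}

For example, the subsets $R$, $K$, $R\setminus\{0\}$, $K^\times$ and $P_n$ of the line have $\rho=0$, and their invariants $(\chi(s),\eps)\in\Z\times\Q$ are
\[
(1,0),\qquad(1,1),\qquad(0,1),\qquad(0,2),\qquad(0,2/n).
\]
In particular the sets $P_n$ are pairwise non-isomorphic, although they have the same Serre invariant.

We now come to Serre's theorem. If $V$ is a smooth proper $K$-variety, then $V(K)=\cY(R)$ for a smooth $R$-scheme $\cY$, a weak N\'eron model \cite{BLR}. The invariant of \cite{LS} is the class of $\cY_k$ in $K_0(\mathrm{Var}_k)/(\LL-1)$. Since $k$ is infinite, the analytic manifold $V(K)$ is empty or a disjoint union of $|k|$ balls, so a meaningful classification has to use semi-algebraic maps.

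\begin{cor}\label{serre}
Let $\cY$ and $\cY'$ be smooth separated $R$-schemes of finite type and of pure relative dimension $d\geq1$, with nonempty special fibres. The following are equivalent:
\begin{itemize}
\item[(i)] $\cY(R)$ and $\cY'(R)$ are isomorphic;
\item[(ii)] there is a semi-algebraic isomorphism of $K$-analytic manifolds $\cY(R)\to\cY'(R)$;
\item[(iii)] $[\cY_k]=[\cY'_k]$ in $\cS_d$.
\end{itemize}
\end{cor}
\begin{proof}
By Lemma~\ref{tubes}, $\cY(R)\cong\alpha_d([\cY_k])$, and this set has invariants $([\cY_k],0)$. So (i) implies (iii). The construction of $\alpha_d$ uses only partitions into tubes, which are open, and the bi-analytic maps of Lemma~\ref{tubes}. Thus $\alpha_d$ is well defined up to isomorphisms as in (ii), and (iii) implies (ii). Clearly (ii) implies (i).
\end{proof}

\begin{remark}\label{K3}
The bound on the dimension in $\cS_d$ cannot be dropped. B.~Hassett and K.-W.~Lai \cite{HL} found non-isomorphic complex K3 surfaces $Z$ and $Z'$ with $([Z]-[Z'])\LL=0$ in $K_0(\mathrm{Var}_{\mathbb C})$. The surfaces $Z_K$ and $Z'_K$ then have the same invariant in the sense of \cite{LS}. But $Z$ and $Z'$ are not ruled and not birational, so $Z(R)\not\cong Z'(R)$.

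On the other hand, $(Z\times\A^1)\sqcup W$ and $(Z'\times\A^1)\sqcup W$ are piecewise isomorphic for some variety $W$. For large $d$, Lemma~\ref{Sd}(ii) gives $[Z]=[Z']$ in $\cS_{d-1}$ and in $\cS_d$. By Lemma~\ref{values} and Theorem~\ref{main}, $Z(R)\sqcup R^d\cong Z'(R)\sqcup R^d$. So over $\mathbb C((t))$, unlike the real and $p$-adic cases, the dimension and the class in the Grothendieck ring do not determine a set.
\end{remark}

\begin{remark}
By Corollary~\ref{low}, the monoid $\cS_d$ is cancellative for $d\leq2$. We do not know whether this holds for all $d$. By Theorem~\ref{main}, it is equivalent to ask whether $X\sqcup Y\cong X'\sqcup Y$ implies $X\cong X'$ when all three sets have the same positive dimension.
\end{remark}

\end{document}
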